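\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,tikz}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\len}{len}
\newcommand{\rev}{\Sigma^\natural}

\begin{document}

\title[Prescribing both tableaux of an embedding]{Prescribing the socle tableau and the Littlewood-Richardson tableau of an embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosakowska and Schmidmeier have shown that every socle tableau comes from an embedding of finite length modules over a discrete valuation ring. We prescribe the LR-tableau as well. Each socle tableau has an extremal partner, its reversal, and the two are realized together whenever the residue field is large enough. For arbitrary pairs the problem is universal: for every system of integer polynomial equations there is a pair of tableaux which is realized over a discrete valuation ring exactly when the system is solvable in the residue field. We also prove the conjecture of Kosakowska and Schmidmeier on tableau switching.

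\medskip\noindent
\textbf{MSC 2020:} 05E10, 20K27, 47A15, 16G20.

\noindent
\textbf{Key words:} subgroup embedding; invariant subspace; socle tableau; affine building; universality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Combinatorics.}
The Littlewood-Richardson (LR) coefficient $c^\beta_{\alpha,\gamma}$ counts the LR-tableaux of shape $(\alpha,\beta,\gamma)$. It also counts the socle tableaux of this shape, which were introduced by Kosakowska and Schmidmeier \cite{KS}. They remark that they know of no natural bijection between the two sets. We will see that module theory singles out one. It sends a socle tableau $\Sigma$ to an LR-tableau $\rev$, its \emph{reversal} in the sense of \cite{BSS}. For example,
\begin{equation}\label{eq-example}
\Sigma=\begin{smallmatrix}\cdot&\cdot&4\\ \cdot&\cdot&2\\ \cdot&3\\ \cdot&1\\ 2\\ 1\end{smallmatrix}
\qquad\text{has reversal}\qquad
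\rev=\begin{smallmatrix}\cdot&\cdot&1\\ \cdot&\cdot&2\\ \cdot&1\\ \cdot&3\\ 2\\ 4\end{smallmatrix}\;.
\end{equation}
To compare LR-tableaux of the same shape, we write $N_\Gamma(\ell,r)$ for the number of entries at most $\ell$ in the first $r$ rows of $\Gamma$.

\subsection{Algebra.}
Let $\Lambda$ be a discrete valuation ring with residue field $k$. An embedding $(A\subset B)$ of finite length $\Lambda$-modules has an LR-tableau $\Gamma$ and a socle tableau $\Sigma$. We then say that the pair $(\Gamma,\Sigma)$ is \emph{realized} over $\Lambda$. Every $\Gamma$ occurs, by the theorem of Green and Klein \cite{Kl}. Every $\Sigma$ occurs, by the main theorem of \cite{KS}. Examples in \cite{KS} show that neither tableau determines the other. So we ask which pairs occur.

\begin{main}\label{thm-A}
Let $\Sigma$ be a socle tableau of shape $(\alpha,\beta,\gamma)$.
\begin{enumerate}
\item If $(\Gamma,\Sigma)$ is realized over $\Lambda$, then $N_\Gamma(\ell,r)\ge N_{\rev}(\ell,r)$ for all $\ell,r$.
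\item If $|k|\ge|\alpha|+2$, then $(\rev,\Sigma)$ is realized over $\Lambda$.
\item If $|k|\ge3$, then for each $(\ell,r)$ some embedding with socle tableau $\Sigma$ gives equality in {\rm(1)}. If $|k|=2$, this fails for the tableau in \eqref{eq-example}.
\end{enumerate}
\end{main}

The two theorems on a single tableau do not depend on $\Lambda$. Our main result shows that for pairs, every existential condition on $k$ that is given by integer polynomials can occur.

\begin{main}\label{thm-B}
For every finite system of polynomial equations with integer coefficients there are an LR-tableau $\Gamma$ and a socle tableau $\Sigma$ of the same shape such that, for every discrete valuation ring $\Lambda$,
\[
(\Gamma,\Sigma)\text{ is realized over }\Lambda\iff\text{the system has a solution in }k.
\]
The pair can be computed from the system in polynomial time.
\end{main}

Thus no criterion in terms of the tableaux alone can describe the realized pairs, even for algebraically closed residue fields. Our third result is the conjecture in \cite[Section~5.3]{KS}. Its precise form is recalled in Subsection~\ref{sec-switch}.

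\begin{main}\label{thm-C}
Tableau switching converts the socle tableau of an embedding into the LR-tableau of the dual embedding.
\end{main}

The work closest to Theorem~\ref{thm-A} is van Leeuwen's \cite{vL}. For a nilpotent operator over an infinite field, he shows that the types and the cotypes of a generic invariant flag in a component are related by the Sch\"utzenberger involution. For $\Lambda=k[[T]]$ with $k$ infinite, parts (1) and (2) are essentially a reformulation of this. What we add are arbitrary discrete valuation rings and the statements on finite fields. The method is that of Gansner \cite{Ga}.

Theorem~\ref{thm-B} is a universality theorem in the sense of Mn\"ev \cite{Mn}. Its proof uses maps from planar triangulations to the affine building, as studied by Fontaine, Kamnitzer and Kuperberg \cite{FKK}, and it ends with von Staudt's classical constructions. The main difficulty is that these constructions are not planar. Theorem~\ref{thm-C} is close to the known comparisons of the commutativity bijections for LR-tableaux \cite{DK,HK}. We give a short direct proof.

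\subsection{Contents of the sections.}
In Section~\ref{sec-notation} we read both tableaux off the height filtration of the submodule. Section~\ref{sec-A} contains the proof of Theorem~\ref{thm-A}. In Section~\ref{sec-transfer} we translate planar configurations of lattices into pairs of tableaux. In Section~\ref{sec-univ} we translate equations into such configurations, which proves Theorem~\ref{thm-B}. Section~\ref{sec-appl} gives consequences, the proof of Theorem~\ref{thm-C}, and an open problem.

\section{Notation and Examples}\label{sec-notation}

\subsection{The two tableaux.}
We use the conventions of \cite{KS}. Let $p$ generate the maximal ideal of $\Lambda$, and let $K$ be the field of fractions. The module $\bigoplus_i\Lambda/(p^{\lambda_i})$ has \emph{type} $\lambda$. The parts $\lambda_i$ are the lengths of the \emph{columns} of the diagram of $\lambda$, and $\lambda'_r$ is the length of row $r$. We write $\soc^\ell A=\{a\in A:p^\ell a=0\}$.

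Let $A$, $B$, $B/A$ have types $\alpha,\beta,\gamma$. Both tableaux of $(A\subset B)$ are fillings of $\beta\setminus\gamma$ with $\alpha'_\ell$ entries $\ell$. In the LR-tableau, the empty boxes and those with entry at most $\ell$ form the diagram of $B/p^\ell A$. In the socle tableau, the empty boxes and those with entry greater than $\ell$ form the diagram of $B/\soc^\ell A$.

Abstractly, a \emph{socle tableau} is a filling whose entries decrease weakly along rows and strictly down columns, and which has the \emph{lattice property}: on the left of any vertical line, $\ell$ occurs at least as often as $\ell+1$.

Let $b$ be a filled box of a socle tableau $\Sigma$, with entry $e(b)$, and suppose that it is the $m(b)$-th box with this entry from the left. If $e(b)>1$, let $\varphi(b)$ be the $m(b)$-th box with entry $e(b)-1$. By the lattice property it lies weakly to the left of $b$, and hence in a lower row. Let $\mu^{(r)}$ be the partition for which $(\mu^{(r)})'_\ell$ is the number of entries $\ell$ below row $r$. These entries occupy the boxes with $e(b)=\ell$ and $m(b)\le(\mu^{(r)})'_\ell$.

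\subsection{The reversal.}\label{sec-rev}
Replacing each entry $\ell$ by $\alpha_1+1-\ell$ turns $\Sigma$ into a semistandard tableau $T(\Sigma)$. We use Greene's theorem \cite{Gr}: the first $j$ columns of the rectification of a skew tableau have as many boxes as a largest union of $j$ strictly decreasing subsequences of its row word. The same holds for the column word, which is Knuth equivalent to the row word \cite{Fu}.

Let $\Pi$ be the set of filled boxes of $\Sigma$, with $b>b'$ if $b'$ lies in a lower row and $e(b')<e(b)$. Let $\Pi_r$ be its part in the first $r$ rows. For a finite poset, let $c_j$ be the largest size of a union of $j$ chains. By Greene's theorem, the first $r$ rows of $T(\Sigma)$ rectify to the diagram of the partition $\nu^{(r)}$ given by
\[
\nu^{(r)}_1+\dots+\nu^{(r)}_j=c_j(\Pi_r).
\]
The boxes below row $r$ split into the chains $m(b)=\mathrm{const}$, and also into the antichains $e(b)=\mathrm{const}$. Together these two decompositions determine $c_j$, and we obtain:
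\begin{equation}\label{eq-lower}
\text{the part of $T(\Sigma)$ below row $r$ rectifies to the diagram of $\mu^{(r)}$.}
\end{equation}

The \emph{reversal} $\rev$ is the unique LR-tableau which is dual equivalent to $T(\Sigma)$. The map $\Sigma\mapsto\rev$ is a bijection, see \cite[Section~5]{BSS}. Dual equivalence preserves the shape to which the first $r$ rows rectify. So $\rev$ is the tableau with $(\nu^{(r)})'_\ell$ entries $\ell$ in its first $r$ rows. This description is all that we use.

\subsection{The height filtration.}
For an embedding $(A\subset B)$ put $A_r=A\cap p^rB$. Note that $pA_r\subset A_{r+1}$.

\begin{lem}\label{lem-height}
Let $(A\subset B)$ realize $(\Gamma,\Sigma)$. Then $A_r$ has type $\mu^{(r)}$, and $N_\Gamma(\ell,r)=\len A/(p^\ell A+A_r)$. Hence, for given $\beta$, the socle tableau is equivalent to the list of types of the $A_r$, and the LR-tableau is equivalent to the list of types of the $A/A_r$.
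\end{lem}

\begin{proof}
The number of entries at most $\ell$ below row $r$ of $\Sigma$ is
\[
\len p^rB-\len p^r(B/\soc^\ell A)=\len(\soc^\ell A\cap p^rB)=\len\soc^\ell A_r,
\]
as in \cite[Section~3.1]{KS}. Similarly,
\[
N_\Gamma(\ell,r)=\len\,(A+p^rB)/(p^\ell A+p^rB)=\len A/(p^\ell A+A_r).\qedhere
\]
\end{proof}

\begin{ex}\label{ex-never}
Let $\Gamma$ and $\Sigma$ have shape $(21,321,21)$, both with entries $1,2,1$ from top to bottom. This pair is never realized. Indeed, $\Sigma$ gives $A=A_1+\soc A$, so that $pA\subset A_2$, whereas $\Gamma$ says that $A/A_2$ is cyclic of length $2$.
\end{ex}

\begin{lem}\label{lem-chain}
Consider filtrations $A=A_0\supset\dots\supset A_N=0$ with $pA_r\subset A_{r+1}$, and prescribe the types of all $A_r$ and all $A/A_r$. There is a pair of tableaux which is realized over any $\Lambda$ exactly when such a filtration exists over $\Lambda$.
\end{lem}

\begin{proof}
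Let $n$ be the number of parts of the type of $A$, and put $B=\bigoplus_{r=1}^N(\Lambda/(p^r))^n$. Given a filtration, embed $A/A_r$ in the $r$-th summand. For $s\le r$, the image of $A_s$ in this summand is annihilated by $p^{r-s}$, so it is divisible by $p^s$. Hence the diagonal map $A\to B$ is an embedding with $A\cap p^rB=A_r$.

Now take the pair of tableaux given by the type of $B$ and the prescribed types, as in Lemma~\ref{lem-height}. If these data do not define a pair of tableaux, then no filtration exists over any $\Lambda$, and we take Example~\ref{ex-never}.
\end{proof}

\section{The realization theorem revisited}\label{sec-A}

\subsection{The bound.}
Let $\mathcal P$ be a finite poset. Let $x=(x_{bb'})$ be a matrix over $\Lambda$ with $x_{bb'}=0$ unless $b>b'$. Denote by $M(x)$ the module of length $|\mathcal P|$ with generators $u_b$ and relations $pu_b=\sum x_{bb'}u_{b'}$. The following is Gansner's argument \cite{Ga}, carried out over $\Lambda$.

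\begin{lem}\label{lem-gansner}
The type $\lambda$ of $M(x)$ satisfies $\lambda_1+\dots+\lambda_j\le c_j(\mathcal P)$. There is a nonzero polynomial $g_j$ over $k$, of degree at most one in each $x_{bb'}$, such that equality holds whenever $g_j(x\bmod p)\ne0$.
\end{lem}

\begin{proof}
Let $n=|\mathcal P|$. We may assume $j<n$. The number $n-(\lambda_1+\dots+\lambda_j)$ is the least valuation of a minor of size $n-j$ of $pI-x$. A term of such a minor is $\pm p^e$ times the product of the $x_{bb'}$ along $j$ disjoint nonempty chains which cover $n-e$ elements. Every such family of chains occurs, and different terms of a minor involve different monomials. So all minors are divisible by $p^{n-c_j}$. For $g_j$ take the coefficient of $p^{n-c_j}$ in a minor in which this power occurs.
\end{proof}

\begin{lem}\label{lem-present}
If $(A\subset B)$ has socle tableau $\Sigma$, then $A\cong M(x)$ for a matrix $x$ on $\Pi$, in such a way that $\soc^\ell A_r$ is generated by the $u_b$ with $e(b)\le\ell$ and $b$ below row $r$.
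\end{lem}

\begin{proof}
By Lemma~\ref{lem-height}, the dimension of the $k$-space
\[
\soc^\ell A_{r-1}/(\soc^{\ell-1}A_{r-1}+\soc^\ell A_r)
\]
is the number of entries $\ell$ in row $r$. Lift a basis to elements $u_b$ indexed by these boxes. By induction they generate the modules $\soc^\ell A_r$ as claimed. Since $pu_b\in\soc^{\ell-1}A_r$, we get a surjection $M(x)\to A$. It is bijective, because the lengths agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}\,(1)]
The module $A/A_r$ is given by the restriction of $x$ to $\Pi_r$. Let $\lambda$ be its type. By Lemma~\ref{lem-height},
\begin{equation}\label{eq-N}
N_\Gamma(\ell,r)=|\Pi_r|-\max_{j\ge0}\,(\lambda_1+\dots+\lambda_j-j\ell).
\end{equation}
The same formula with $\nu^{(r)}$ in place of $\lambda$ gives $N_{\rev}(\ell,r)$. Now apply Lemma~\ref{lem-gansner}.
\end{proof}

\subsection{The bound is attained.}
Let $\Pi^\circ$ be the set of filled boxes with the following weaker order: $b\succ b'$ if $b>b'$, the box $b'$ is weakly to the left of $b$, and $m(b')\ge m(b)$. We have $b\succ\varphi(b)$. By the lattice property, we also have $b\succ b^{\downarrow}$, where $b^\downarrow$ is the box directly below $b$. The next lemma is an instance of the independence of reading orders for pictures \cite{FG}.

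\begin{lem}\label{lem-picture}
We have $c_j(\Pi^\circ_r)=c_j(\Pi_r)$ for all $j$ and $r$.
\end{lem}

\begin{proof}
List the boxes of $\Pi_r$ by columns from right to left, each column from top to bottom. Give them decreasing numbers along the list. By Greene's theorem for the column word of $T(\Sigma)$, the number $c_j(\Pi_r)$ is the largest size of a union of $j$ sublists with strictly decreasing entries.

Write the number of $b$ in row $e(b)$ and column $m(b)$. This gives a standard tableau on $\alpha\setminus\mu^{(r)}$. The decreasing subsequences of its row word are the sublists just mentioned. So $c_j(\Pi_r)$ can also be computed from its column word.

Let $b$ precede $b'$ in a decreasing subsequence of that word. Then $b'$ is later in the list, and $m(b')\ge m(b)$. We claim that $e(b')<e(b)$. This is clear if the boxes are in the same column. Otherwise $b'$ is strictly to the left of $b$. If $e(b')\ge e(b)$, the lattice property would give $m(b')$ entries $e(b)$ strictly to the left of $b$, so $m(b)>m(b')$. This proves the claim, and so $b\succ b'$. Hence $c_j(\Pi_r)\le c_j(\Pi_r^\circ)$. The other inequality is clear.
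\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}\,(2) and (3)]
\emph{The construction.} Choose units $x_{bb'}$ for all $b\succ b'$. Let $B$ have a generator $u_b$ for each box of $\beta$, with relations
\[
pu_b=u_{b^\downarrow}\quad(b\text{ empty}),\qquad pu_b=\sum_{b\succ b'}x_{bb'}u_{b'}\quad(b\text{ filled}).
\]
Here $u_{b^\downarrow}=0$ if there is no box below $b$. The $u_b$ with $b$ filled generate a submodule $A\cong M(x)$, and $B/A$ has type $\gamma$.

Modulo the lower rows, $pu_b$ is a unit times $u_{b^\downarrow}$ plus terms further to the left. So $p^rB$ is generated by the boxes below row $r$. Thus $B$ has type $\beta$, and $A_r$ is generated by the filled boxes below row $r$.

Modulo entries smaller than $e(b)-1$, the element $pu_b$ is a unit times $u_{\varphi(b)}$ plus terms with larger $m$. So multiplication by $p$ is injective from each level of the filtration by entries to the next lower one. This filtration is therefore the socle series of $A_r$. Hence $A_r$ has type $\mu^{(r)}$, and $(A\subset B)$ has socle tableau $\Sigma$. As this works for every $\Lambda$, we have also recovered the theorem of \cite{KS}.

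\smallskip
\emph{The choice of the units.} Let $g_{r,j}$ be the polynomial of Lemma~\ref{lem-gansner} for $\Pi^\circ_r$. If $|k|\ge3$, it is nonzero at some point with nonzero coordinates. Choose $j$ so that it gives the maximum in \eqref{eq-N} for $\nu^{(r)}$. By Lemma~\ref{lem-picture} we obtain the first assertion of (3).

For (2), multiply the $g_{r,j}$ for which $\nu^{(r)}_j>\nu^{(r-1)}_j$. There are at most $|\alpha|$ of them. As $|k|-1>|\alpha|$, the product is nonzero at some point with nonzero coordinates. Suppose inductively that $A/A_{r-1}$ has type $\nu^{(r-1)}$, and let $\lambda$ be the type of $A/A_r$. The partial sums of $\lambda$ are at most those of $\nu^{(r)}$, with equality at the selected $j$. For every other $j$ we have $\lambda_j\ge\nu^{(r-1)}_j\ge\nu^{(r)}_j$. By induction on $j$ we get $\lambda=\nu^{(r)}$. So the LR-tableau is $\rev$.

\smallskip
\emph{The field with two elements.} Take any embedding with the socle tableau in \eqref{eq-example}. Present $A$ as in Lemma~\ref{lem-present}, and number the generators by their rows. Multiplication by $p$ is injective on the layers of the socle series, so $x_{13}$ and $x_{24}$ are units. The partition $\beta=(642)$ has no part $1$ or $3$. So $p$ is injective on $B/pB$ and on $p^2B/p^3B$, as a map to the next layer, and $x_{12}$ and $x_{34}$ are units. If $|k|=2$, then in $A/A_4$ we have
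\[
p^2u_1=(x_{12}x_{24}+x_{13}x_{34})u_4=0 .
\]
Hence $p^2(A/A_4)=0$, and $N_\Gamma(2,4)=4>3=N_{\rev}(2,4)$.
\end{proof}

\section{Pairs of tableaux and configurations of lattices}\label{sec-transfer}

A \emph{lattice} in $K^d$ is a free $\Lambda$-submodule of rank $d$. Two lattices $Y,Y'$ are in \emph{position} $a_1\ge\dots\ge a_d$ if $Y$ has a basis $(e_i)$ such that $(p^{a_i}e_i)$ is a basis of $Y'$. The position is \emph{short} if $a_1-a_d\le1$.

A \emph{lattice problem} is a simple triangulation $H$ of the sphere with a position prescribed for each edge, such that every face has at least two short sides. A \emph{solution} assigns to each vertex $v$ a lattice $Y_v$ in $K^d$, with the prescribed positions.

\begin{prop}\label{prop-transfer}
For every lattice problem there is a pair of tableaux which is realized over any $\Lambda$ exactly when the problem has a solution over $\Lambda$. For bounded $d$ and bounded positions, the pair can be computed in polynomial time.
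\end{prop}

\subsection{Profiles.}
Let $P=P_1\oplus\dots\oplus P_n$ with $P_i=\Lambda^d$, and fix $C\ge1$. For a lattice $M$ with $p^CP\subset M\subset P$, put $E=P/M$. Let $E_{\le i}$ and $E_{\ge i}$ be the images in $E$ of $P_{\le i}=\bigoplus_{j\le i}P_j$ and of $P_{\ge i}=\bigoplus_{j\ge i}P_j$. The \emph{left profile} of $M$ lists the types of the $E_{\le i}/E_{<i}$. The \emph{right profile} lists the types of the $E_{\ge i}/E_{>i}$.

\begin{lem}\label{lem-profile}
Consider chains $p^CP=M_0\subset\dots\subset M_N=P$ with $pM_{t+1}\subset M_t$, and prescribe both profiles of every $M_t$. There is a pair of tableaux which is realized over any $\Lambda$ exactly when such a chain exists over $\Lambda$.
\end{lem}

\begin{proof}
Put $g=C+1$, $Q^-=\bigoplus p^{gi}P_i$, $Q^+=\bigoplus p^{-gi}P_i$ and $A=Q^+/Q^-$. Let $p^CP\subset M\subset P$. Then $M$ has a basis of vectors $y\in p^ae+P_{<i}$. Here $e$ runs through a basis of $P_i$, and $a$ runs through the $d$ parts, zeros included, of the left profile at $i$. Since $a<g$, the vectors $p^{gi-a}y$ form a basis of $Q^-$. So the parts of the type of $M/Q^-$ are the numbers $gi-a$. In the same way, the parts of the type of $Q^+/M$ are the numbers $gi+a$, with $a$ in the right profile at $i$. In both cases the ranges for different $i$ are disjoint. So the two profiles are equivalent to the type and the cotype of $M/Q^-$ in $A$.

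Extend the chain $(M_t/Q^-)$ down to $0$ by the submodules $(p^sM_0+Q^-)/Q^-$, and up to $A$ by the submodules $(P+p^sQ^+)/Q^-$. This prescribes types and cotypes for a filtration as in Lemma~\ref{lem-chain}. It remains to see that every filtration with these data passes through $p^CP/Q^-$ and $P/Q^-$. This follows from the next claim.

\smallskip
\emph{Let $A=\bigoplus\Lambda e_i$ have type $(\kappa_i+\lambda_i)_i$, where $\kappa$ and $\lambda$ are partitions. If $U\subset A$ has type $\kappa$ and $A/U$ has type $\lambda$, then $U=\bigoplus\Lambda p^{\lambda_i}e_i$.}

\smallskip
Fix $i$, and put $\ell=\kappa_i$ and $j=\lambda_i$. Comparing parts gives $\len p^{j+\ell}A=\len p^\ell U+\len p^j(A/U)$. With $U'=U\cap p^jA$ we obtain
\[
\len\soc^\ell(p^jA)=\len p^jA-\len p^{j+\ell}A=\len U'-\len p^\ell U\le\len\soc^\ell U'.
\]
Hence $\soc^\ell(p^jA)\subset U$, and so $p^{\lambda_i}e_i\in U$. The claim follows by comparing lengths.
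\end{proof}

\subsection{Every lattice problem is given by a pair of tableaux.}

\begin{proof}[Proof of Proposition~\ref{prop-transfer}]
\emph{Overview.} We wind a path around the sphere and move a window along it. The left profile records the edges of the path. The right profile records the edge which joins the two ends of the window.

Two lattices in short position to a third one correspond, up to scaling, to two subspaces of a $k$-space. So in a solution, the three lattices of a face are diagonal in a common basis, with exponents determined by the three positions. If no such exponents exist for some face, there is no solution and we take Example~\ref{ex-never}.

\smallskip
\emph{The path.} Let $m\ge2$ and $n=2m^2$. Define a sequence of \emph{windows} $(a,b)$ as follows. Start at $(0,0)$ and raise $b$ in steps of one to $m+1$. Then raise $a$ and $b$ alternately until $b=n$. Finally raise $a$ to $n$.

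Let $S$ be the graph on $\{0,\dots,n\}$ whose edges are the pairs $\{i,i+1\}$ and the windows with $a<b$. Drawing the path $0,1,\dots,n$ as a helix shows that $S$ is a triangulation of the sphere. Its faces are the triples $\{a,b,b+1\}$ and $\{a,a+1,b\}$ which arise from consecutive windows. It contains the $m\times m$ grid, on the vertices $im+j(m+1)$ with $0\le i,j<m$.

Every planar graph is a minor of a grid of polynomial size, and such a minor is found from a grid drawing; see \cite{RST}. So we may choose $m$ such that $H$ is a minor of $S$. Enlarge the connected sets which are contracted until they cover $S$. The contracted graph is planar and contains the maximal planar graph $H$, so it equals $H$. We obtain a map $\pi:S\to H$ with connected fibres which hits every edge. Since $H$ has only one embedding in the sphere, $\pi$ sends each face to a face, an edge or a vertex.

Let $c\ge1$ bound the absolute values of the entries of all positions, and put $X_i=p^{-ci}Y_{\pi(i)}$. Then the solutions correspond to the chains of lattices $X_0\subset\dots\subset X_n$ in which $X_b/X_a$ has a prescribed type $\tau_{ab}$, for every edge $a<b$ of $S$. Put $C=2cn$, so that $p^CX_n\subset X_0$.

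\smallskip
\emph{From a solution to a chain.} Choose isomorphisms $\phi_i:P_i\to X_i$. For exponents $0\le s_i\le C$ and a lattice $R\supset X_0$, put
\[
M=\Big\{(y_i)\in\textstyle\bigoplus_i p^{s_i}P_i:\ \sum_i\phi_i(y_i)\in R\Big\}.
\]
The left profile of $M$ at $i$ is the type of
\[
X_i\Big/\Big(p^{s_i}X_i\cap\big(R+\textstyle\sum_{j<i}p^{s_j}X_j\big)\Big).
\]
For the right profile, replace $j<i$ by $j>i$. To the window $(a,b)$ we attach $R=X_a$, with $s_i=0$ for $i\le b$ and $s_i=C$ for $i>b$. Then the profiles are as follows.
\begin{equation}\label{eq-profile}
\begin{array}{l|cccc}
 & i\le a & a<i<b & a<i=b & i>b\\ \hline
\text{left} & 0 & \tau_{i-1,i} & \tau_{b-1,b} & (C^d)\\
\text{right} & 0 & 0 & \tau_{ab} & (C^d)
\end{array}
\end{equation}
The first window gives $M=p^CP$, and the last one gives $M=P$.

To pass to $(a,b+1)$, lower $s=s_{b+1}$ from $C$ to $0$ in steps of one. The only terms of the profiles which change are the types of
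\[
\frac{X_{b+1}}{p^sX_{b+1}\cap X_b},\qquad\frac{X_{b+1}}{p^sX_{b+1}\cap X_a},\qquad\frac{X_b}{X_b\cap(X_a+p^sX_{b+1})}.
\]
To pass to $(a+1,b)$, take $R=X_a+p^sX_{a+1}$ and lower $s$ from $C$ to $0$. The only terms which change are the types of $X_{a+1}/R$ and $X_b/R$.

In each step $M$ grows by a quotient annihilated by $p$. Each of the types above involves a single face of $S$, so it can be computed from the exponents of that face. Thus all profiles depend only on the lattice problem, and not on $\Lambda$ or on the solution. We prescribe them and apply Lemma~\ref{lem-profile}. All data have polynomial size.

\smallskip
\emph{From a chain to a solution.} Take any chain with these profiles. For the member at the window $(a,b)$, put $D_{ab}=E_{\le b}$. By \eqref{eq-profile}, the surjection $D_{ab}\to E/E_{>b}$ is between modules of the same length, and the target has type $\tau_{ab}$. So $D_{ab}$ has type $\tau_{ab}$. In particular its socle has length at most $d$.

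Now compare left profiles along the surjections between the modules $E$. This shows that $D_{ab}$ embeds in $D_{a,b+1}$, compatibly with the submodules $E_{\le i}$, and that $D_{a+1,b}=D_{ab}/E_{\le a+1}$.

Start with $X_0=\Lambda^d$. By induction we construct lattices $X_i$ and isomorphisms $D_{ab}\cong X_b/X_a$ which take $E_{\le i}$ to $X_i/X_a$ for $a\le i\le b$. To raise $a$, pass to the quotient. To raise $b$, note that $K^d/X_a$ is injective with socle of length $d$. So the embedding of $D_{ab}$ in it extends to an embedding of $D_{a,b+1}$: extend it injectively to the socle first, and then use injectivity. The image defines $X_{b+1}$. The resulting chain has the types $\tau_{ab}$, so it gives a solution.
\end{proof}

\section{Configurations of lattices and polynomial equations}\label{sec-univ}

From now on $d=4$. Subspaces of $k^4$ of dimension $1$, $2$, $3$ are called points, lines and planes. Two subspaces are \emph{transversal} if their intersection is zero or their sum is $k^4$.

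A \emph{network} is a plane graph, possibly with multiple edges, in which each vertex stands for a flag consisting of a point, a line and a plane. Each edge selects one member of the flag at either end, and demands an inclusion or a transversality between the two. A \emph{solution} is a choice of flags in $k^4$ which meets these demands. We name only those members of a flag which are used.

So we can demand that two subspaces are equal, that two points or two planes are different, or that two lines are skew. With one auxiliary point we can demand that two lines meet, or that they are different. Two equality edges which carry subspaces of different dimensions may cross, at the price that these subspaces must be nested: we put a vertex at the crossing.

We first show that networks are lattice problems. Then we show that two edges which carry points may also cross.

\subsection{Every network is a lattice problem.}
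Call a lattice $O$ a \emph{centre} if it has the same volume as $\Lambda^4$. Its \emph{link} consists of the lattices between $pO$ and $O$, which we identify with the subspaces of $O/pO$. A lattice may lie in several links. Its dimension is the same in all of them, and inclusions, sums and intersections are those of lattices. If $Y$ and $Y'$ lie in the links of both $O$ and $O'$, then $p(O+O')\subset Y\cap Y'$ and $Y+Y'\subset O\cap O'$. This gives the first two of the following facts. The third is elementary.
\begin{itemize}
\item[(C1)] If $Y$ and $Y'$ are transversal in the link of $O$, then $O=O'$.
\item[(C2)] If $O\ne O'$ and $Y,Y'$ are different lines, then they meet in the point $p(O+O')$ and span the plane $O\cap O'$. So all lines common to both links lie in one pencil.
\item[(C3)] A line which meets two members of a pencil meets all of them.
\end{itemize}

A \emph{marked graph} is a simple $2$-connected plane graph with a dimension at each vertex. Each edge is either \emph{plain}, and prescribes a dimension, or \emph{marked}. No two marked edges may separate the same two faces. A solution assigns a centre to each face. To each vertex it assigns a lattice of the given dimension which lies in the links of all faces at that vertex. At a plain edge, the intersection of the two lattices must have the prescribed dimension. At a marked edge, the two centres must intersect in a plane; in particular they are different.

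This is a lattice problem. Insert a vertex in each face and join it to the boundary by short edges. Then replace each marked edge by an edge, with position $(1,0,0,-1)$, between the two adjacent face vertices.

Different faces may have different centres, so a solution need not lie in a single link. The next lemma removes this freedom. Call a piece of a marked graph between two vertices $F,F'$ a \emph{strict edge} if it has two properties. First, in every solution $F\subset F'$, and the faces on its two sides have the same centre. Second, every inclusion $F\subset F'$ in the link of a centre $O$ extends to a solution of the piece, with $O$ on both sides.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05,v/.style={fill=white,inner sep=2pt}]
\node[v] (L1) at (0,3) {$L_1$};
\node[v] (L2) at (0,1) {$L_2$};
\node[v] (L3) at (0,-.5) {$L_3$};
\node[v] (L4) at (0,-2) {$L_4$};
\node[v] (T) at (-2,.8) {$T$};
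\node[v] (U) at (2,.8) {$T'$};
\node[v] (x) at (-4,.5) {$x$};
\node[v] (z) at (4,.5) {$z$};
\node[v] (P) at (5.5,-2) {$\Pi$};
\node[v] (w) at (.55,1.8) {$w$};
\draw (x)--(L1) (x)--(T) (x)--(L4) (z)--(L1) (z)--(U) (z)--(L4)
 (T)--(L2) (T)--(L3) (U)--(L2) (U)--(L3) (L2)--(L3) (L3)--(L4)
 (L1)--(w) (w)--(L2) (z)--(P) (L4)--(P);
\draw[line width=2pt] (T)--(L1) (U)--(L1) (L1)--(L2);
\node at (-2.8,2.4) {$\scriptstyle O_N$};
\node at (-.7,1.6) {$\scriptstyle O_1$};
\node at (1.05,1.3) {$\scriptstyle O_2$};
\node at (-.6,.45) {$\scriptstyle O_3$};
\node at (-1.5,-.3) {$\scriptstyle O_4$};
\node at (-2.8,-1.5) {$\scriptstyle O_S$};
\end{tikzpicture}
\caption{A strict edge from $x$ to $\Pi$. Marked edges are thick.}\label{fig-strict}
\end{figure}

\begin{lem}\label{lem-strict}
In Figure~\ref{fig-strict}, let $x,z,w$ be points, let $T,T',L_1,\dots,L_4$ be lines, and let $\Pi$ be a plane. Mark the edges $TL_1$, $T'L_1$ and $L_1L_2$. Let the plain edges demand
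\begin{gather*}
x\subset T,\quad x\subset L_4,\quad x\not\subset L_1,\qquad z\subset T',\quad z\subset L_4,\quad z\not\subset L_1,\\
w\subset L_1,\quad w\not\subset L_2,\qquad z\subset\Pi,\quad L_4\not\subset\Pi.
\end{gather*}
Let them also demand that $L_3$ is skew to $L_2$ and to $L_4$, and that each of $T,T'$ meets each of $L_2,L_3$ in exactly one point. Then this piece is a strict edge from $x$ to $\Pi$.
\end{lem}

\begin{proof}
Take a solution. By (C1), faces separated by a transversal edge have the same centre. This leaves six centres, whose links contain the following vertices.
\[
\begin{array}{ll@{\qquad}ll}
O_N:& x,z,\Pi,T,T',L_1 & O_3:& T,T',L_2,L_3\\
O_1:& T,L_1,L_2 & O_4:& x,z,T,T',L_3,L_4\\
O_2:& T',L_1,L_2 & O_S:& x,z,\Pi,L_4
\end{array}
\]
The centres $O_N,O_1,O_2$ are pairwise different. Because of $x$, $z$ and $w$, the line $L_1$ differs from $T$, $T'$ and $L_2$. By (C2) it meets each of them.

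\smallskip
\emph{Step 1: $x=z$.} Suppose not. Then $O_N=O_4=O_S$ by (C1); call this centre $O$. Moreover $T\ne T'$, since these lines meet $L_4$ in different points. If $O_3\ne O$, then $T,T',L_3$ lie in a pencil by (C2). Then $L_2$ meets $L_3$ by (C3), which is false. So $O_3=O$, and $L_2$ lies in the link of $O$. Applying (C2) to $O\ne O_1$ and to $O\ne O_2$, we find that $T$ and $T'$ lie in the pencil of $L_1$ and $L_2$. Both meet $L_3$. By (C3), again $L_2$ meets $L_3$. This is a contradiction. So $x=z\subset\Pi$.

\smallskip
\emph{Step 2: $T=T'$.} Suppose not. Then $T\cap T'=x$, and $W=T+T'$ is a plane. The lines $L_1$ and $L_3$ meet both $T$ and $T'$ and do not contain $x$. So they lie in $W$. The line $L_2$ meets both $T$ and $T'$ and is skew to $L_3$. So it does not lie in $W$, and it contains $x$. Hence the plane $L_1+L_2$ contains $L_1+x=W$, and $L_2\subset W$. This is a contradiction.

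\smallskip
\emph{Step 3: $O_N=O_S$.} Applying (C2) to $O_1\ne O_2$, we find that $T,L_1,L_2$ lie in a pencil. Let $a$ be its point and $R$ its plane, and put $a'=T\cap L_3$. The points $a,a',x$ are pairwise different, and
\[
pO_N=a\cap x,\qquad pO_3=a\cap a',\qquad pO_4=a'\cap x .
\]
The plane $R=T+L_1=T+L_2$ is contained in $O_N$ and in $O_3$. So $pR\subset a'\cap x=pO_4$, that is, $R\subset O_4$. Then $O_3=R+L_3\subset O_4$, so $O_3=O_4$. It follows that $pO_3\subset a\cap x=pO_N$, so $O_N=O_3=O_4$. Finally $O_S=L_4+\Pi\subset O_N$, and so $O_S=O_N$.

\smallskip
\emph{Existence.} Given $x\subset\Pi$ in the link of $O$, choose a basis of $O/pO$ with $x=\langle e_1\rangle$ and $\Pi=\langle e_1,e_2,e_4\rangle$. Put $z=x$ and
\begin{gather*}
T=T'=\langle e_1,e_2\rangle,\qquad L_1=\langle e_2,e_3\rangle,\qquad L_2=\langle e_2,e_1+e_3\rangle,\\
L_3=\langle e_1+e_2,e_4\rangle,\qquad L_4=\langle e_1,e_3\rangle .
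\end{gather*}
The lines $T,L_1,L_2$ lie in the pencil given by $a=\langle e_2\rangle$ and $R=\langle e_1,e_2,e_3\rangle$. There are $|k|+1\ge3$ centres between $R$ and $p^{-1}a$. One of them is $O$, any two intersect in $R$, and each has the whole pencil in its link. Choose $O_1$ and $O_2$ among them, different from $O$ and from each other. Let the other four centres be $O$. For $w$ take a point of $L_1$ other than $a$ in the link of $O_2$.
\end{proof}

\begin{prop}\label{prop-network}
For every network there is a lattice problem which is solvable over any $\Lambda$ exactly when the network is solvable over $k$. It has polynomial size and bounded positions.
\end{prop}

\begin{proof}
\emph{Single subspaces.} Replace each vertex by three parallel paths of equality edges, one for each member of the flag, joined at one end by the two inclusions. Let all edges arrive from one side. Each is continued by an equality edge across the paths in front of the path which it needs. Now every vertex is a single subspace, and equality edges of different dimensions may cross, forcing an inclusion.

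Where a line crosses a point, replace the line edge by two paths through two different planes which contain the line. Where a line crosses a plane, use two different points of the line instead. Now all crossings are between a point and a plane.

Regard the crossings as vertices. We may assume that the graph is simple and $2$-connected. Indeed, we may subdivide edges using equalities, and we may add vertices of dimension zero, joined by transversal edges.

\smallskip
\emph{Inclusions.} There is a strict edge for every inclusion $F\subset F'$. Lemma~\ref{lem-strict} treats a point in a plane, and we argue by induction. If $\dim F\ge2$, introduce a subspace $F_1$ of dimension $\dim F-1$ and a point $x$. Add plain edges $F_1\subset F$, $x\subset F$ and $x\not\subset F_1$. Join both $F_1$ and $x$ to $F'$ by strict edges. Then all faces of this piece have the same centre, and $F=F_1+x\subset F'$. If $F$ is a point and $\dim F'\le2$, use the dual construction at $F'$. Replace all inclusions by strict edges, and keep the transversal edges as plain edges.

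\smallskip
\emph{Crossings.} Replace a crossing by a $4$-cycle $x_1,\Pi_1,x_2,\Pi_2$ of points and planes, attached to its four neighbours by strict equalities. Three edges of the cycle are plain inclusions, and the fourth is marked. The four outer faces have the same centre $O$, and the inner centre $O'$ meets $O$ in a plane. All four lattices lie between the point $p(O+O')$ and the plane $O\cap O'$. Hence $x_1=x_2\subset\Pi_1=\Pi_2$. Conversely, given $x\subset\Pi$, take for $O'$ any centre other than $O$ between $\Pi$ and $p^{-1}x$.

\smallskip
In a solution of the resulting marked graph, any two adjacent old faces have the same centre, by strictness or by (C1). So all old vertices lie in one link, where they solve the network. Conversely, a solution of the network in the link of $\Lambda^4$ extends to all inserted pieces.
\end{proof}

\subsection{Two points can cross.}
Consider the following network in a disc. For $i=1,2,3,4$ in cyclic order, take three vertices in a row from the boundary towards the middle:
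\[
(x_i,L,W_i),\qquad(x_i,T_i,W_i),\qquad(q_i,T_i,H_i).
\]
Repeated letters are joined by equality edges; for $L$ these run along the boundary. Along each row we demand $T_i\ne L$, $q_i\ne x_i$ and $H_i\ne W_i$. The four inner vertices form a square. Along its sides we demand $q_i\subset H_j$ whenever $i-j$ is odd. Along one diagonal we demand that $T_1$ and $T_3$ meet and are different. We call this network the \emph{core}.

\begin{lem}\label{lem-core}
In a solution of the core, $x_1=x_3$ or $W_1=W_3$. If both equalities hold, then $x_2=x_4$ and $W_2=W_4$. Conversely, any boundary flags with $x_1=x_3\ne x_2=x_4$ and $W_1=W_3\ne W_2=W_4$ extend to a solution.
\end{lem}

\begin{proof}
We have $T_i\cap L=H_i\cap L=x_i$ and $q_i+L=W_i$. If $W_1\ne W_3$, then $T_1\cap T_3$ lies in $W_1\cap W_3=L$, so $x_1=x_3$.

Suppose that both equalities hold. Since $T_1\ne T_3$, we have $q_1\ne q_3$. The line $q_1+q_3$ lies in $W_1$, so it meets $L$ in a point. It also lies in $H_2$ and in $H_4$, so this point equals both $x_2$ and $x_4$. Dually, $H_1\cap H_3$ is a line which meets $L$ in $x_1$ and contains $q_2$ and $q_4$. So the plane $(H_1\cap H_3)+L$ equals both $W_2$ and $W_4$.

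For the converse, choose a basis with $x_2=\langle e_1\rangle$, $x_1=\langle e_2\rangle$, $W_2=L+\langle e_3\rangle$ and $W_1=L+\langle e_4\rangle$. Put
\[
q_1=\langle e_4\rangle,\qquad q_3=\langle e_1+e_4\rangle,\qquad q_2=q_4=\langle e_3\rangle,\qquad T_i=x_i+q_i,
\]
and take $H_1=T_1+q_2$, $H_3=T_3+q_2$ and $H_2=H_4=\langle e_1,e_3,e_4\rangle$.
\end{proof}

\begin{lem}\label{lem-cross}
There is a network in a disc, with points $x,y,x',y'$ in this cyclic order on the boundary, such that values of these points extend to a solution exactly when $x=x'$ and $y=y'$.
\end{lem}

\begin{proof}
\emph{A projectivity.} Take a $4\times4$ grid whose $i$-th column has the vertices
\[
(u_i\subset L),\qquad(L'\subset\Pi_i),\qquad(v_i\subset L''),\qquad(L\subset U_i).
\]
Here $u_i,v_i$ are points and $\Pi_i,U_i$ are planes. The horizontal edges make the lines equal, and an edge around one side identifies the two copies of $L$. The vertical edges demand that $u_i,v_i\subset\Pi_i$ and $v_i\subset U_i$, and that $L,L',L''$ are pairwise skew. Then $U_i=\psi(u_i)$, where
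\[
\psi(u)=L+\big((u+L')\cap L''\big)
\]
is a bijection from the points of $L$ to the planes through $L$. The points $u_i$ of $L$ can be chosen freely.

\smallskip
\emph{Different points.} Place $x,y,x',y'$ in the west, north, east and south of the disc. Place the grid to the north of the core. Draw equality edges for points, without crossings among them:
\[
x=u_1=x_1,\qquad y=u_2,\qquad x'=u_3=x_3,\qquad u_4=x_2,\qquad x_4=y'.
\]
Draw four equality edges for planes from the grid to the core, again without crossings among them. They join $U_1$ to $W_1$, $U_3$ to $W_3$, and $U_2,U_4$ to $W_2,W_4$ in the order which planarity requires. Finally join the lines $L$ of the grid and of the core. Edges of these three kinds may cross each other. This costs nothing, since all the points lie on $L$ and all the planes contain $L$.

In a solution, $W_1=\psi(x)$ and $W_3=\psi(x')$. So the two alternatives in Lemma~\ref{lem-core} are equivalent, and both hold. Thus $x=x'$. From $W_2=W_4$ we get $u_2=u_4$, so $y=u_4=x_2=x_4=y'$. Conversely, if $x=x'\ne y=y'$, take $L=x+y$ and apply Lemma~\ref{lem-core}. So edges which carry different points can cross.

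\smallskip
\emph{Arbitrary points.} From west to east, run three equality edges carrying a plane $\Pi$ and points $q,q'$, in this order. Demand $q\not\subset\Pi$ and $q\ne q'$. At the west end demand that $x\subset\Pi$ and that $x,q,q'$ lie on a line. Demand the same for $x'$ at the east end. Let the edge from $y$ to $y'$ cross the three edges, using the previous construction for $q$ and $q'$. In a solution, $y=y'$ and $x=(q+q')\cap\Pi=x'$.

Conversely, given $x$ and $y$, choose a plane $\Pi$ through both, a point $q$ outside $\Pi$, and a third point $q'$ on the line $x+q$. Then $q$ and $q'$ are different from $y$, as required.
\end{proof}

\subsection{Every system of equations is a network.}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Consider finitely many points and lines in $k^4$, with conditions that a point lies on a line, that a point does not lie on a line, or that two points are different. The graph of such conditions can be drawn so that only equality edges for points cross. By Lemma~\ref{lem-cross} it is equivalent to a network of polynomial size.

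With additional variables, our system becomes a system of equations $a=1$, $a+b=c$ and $ab=c$. We encode these by von Staudt's constructions. Take non-collinear points $o,X,Y$. Take a third point $P_1$ on the line $oX$ and a third point $I$ on the line $XY$. In suitable coordinates on their plane,
\[
o=(1,0,0),\quad X=(0,1,0),\quad Y=(0,0,1),\quad P_1=(1,1,0),\quad I=(0,1,-1).
\]
A variable $a$ is represented by a point $P_a=(1,a,0)$, that is, by any point of $oX$ other than $X$. Construct the points
\[
Q_b=oY\cap IP_b=(1,0,b),\qquad R_{ab}=YP_a\cap XQ_b=(1,a,b).
\]
Then $a+b=c$ if and only if $P_c$ lies on $IR_{ab}$. Likewise $ab=c$ if and only if $R_{bc}$ lies on $oR_{1a}$. For all values of the variables, each line here joins two different points, and each intersection is between two different lines. So the network is solvable over $k$ exactly when the system is.

Now apply Propositions~\ref{prop-network} and~\ref{prop-transfer}. Every step takes polynomial time.
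\end{proof}

\section{Applications and a Conjecture}\label{sec-appl}

\subsection{Dependence on the residue field.}

\begin{cor}
\begin{enumerate}
\item For each prime $\ell$ there is a pair of tableaux which is realized exactly when $k$ has characteristic $\ell$, and a pair which is realized exactly when it does not.
\item For each $f\in\mathbb Z[t]$ there is a pair which is realized by a subgroup of a finite abelian $p$-group exactly when $f$ has a root modulo $p$.
\item For every fixed $\Lambda$ it is NP-hard to decide whether a pair is realized. For abelian $p$-groups, with $p$ fixed, the problem is NP-complete.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) and (2), apply Theorem~\ref{thm-B} to the equations $\ell=0$, $\ell t=1$ and $f(t)=0$. For (3), note that over any field, Boolean satisfiability is expressed by equations $t_i^2=t_i$ together with one product for each clause. For $p$-groups, generators of the subgroup form a certificate which is checked with Smith normal forms.
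\end{proof}

\subsection{Tableau switching.}\label{sec-switch}
Let $(A\subset B)$ have socle tableau $\Sigma$. Let $S$ be the tableau on $\gamma$ with all entries in row $i$ equal to $i$, and put $T=T(\Sigma)$. Switching \cite{BSS} moves $T$ inwards through $S$, and turns $S$ into a tableau $S_T$ on $\beta\setminus\alpha$. The conjecture in \cite{KS} states that $S_T$ is the LR-tableau of the dual embedding $(A^\perp\subset DB)$. Here $D=\operatorname{Hom}_\Lambda(-,K/\Lambda)$.

\begin{proof}[Proof of Theorem~\ref{thm-C}]
Fix $\ell\ge0$. In each of the two tableaux, we determine the diagram formed by the empty boxes and the boxes with entry at most $\ell$.

For the dual embedding, this is the diagram of $DB/p^\ell A^\perp$. This module is dual to $U=\{b\in B:p^\ell b\in A\}$. We have $\soc^\ell U=\soc^\ell B$ and $p^\ell U=A_\ell$. By Lemma~\ref{lem-height}, the diagram consists of the first $\ell$ rows of $\beta$, followed by the diagram of $\mu^{(\ell)}$.

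The result of switching does not depend on the order of the moves \cite{BSS}. So we first move the entries of $S$ greater than $\ell$ through $T$. They then stay where they are. These moves are jeu de taquin slides of $T$ into the rows of $\gamma$ below row $\ell$. They leave the first $\ell$ rows untouched, and they rectify the part of $T$ below row $\ell$. By \eqref{eq-lower}, the boxes not occupied by the moved entries of $S$ are the first $\ell$ rows of $\beta$, followed by the diagram of $\mu^{(\ell)}$. So the two diagrams agree for every $\ell$.
\end{proof}

\subsection{An open problem.}
The bound in Theorem~\ref{thm-A}\,(3) is sharp. We do not claim this for the bound $|\alpha|+2$ in part (2). Is there a finite field $k$ such that $(\rev,\Sigma)$ is realized over $k[[T]]$ for every socle tableau $\Sigma$? By \eqref{eq-example}, it would need at least three elements.

\end{document}
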